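\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conj}[theorem]{\bf Conjecture}
\newtheorem{claim}[theorem]{\bf Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{\bf Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\title{The Tur\'an number of blow-ups of general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grzesik, Janzer and Nagy conjectured that if $\ex(n,F)=O(n^{2-\alpha})$, then the $r$-blow-up of $F$ has Tur\'an number $O(n^{2-\alpha/r})$. We prove an approximate form of this conjecture for every graph $F$ and every $r$: the bound $O(n^{2-\kappa/r})$ holds with $\kappa=\max\{\alpha/4,\,1-60\sqrt{1-\alpha}\}$. Thus the predicted saving in the exponent is always attained up to a factor of $4$, and up to a factor $1+o(1)$ as $\alpha\to1$, uniformly in $F$ and $r$. For the cycle $C_{2k}$ one can take $\kappa=(\sqrt k-1)/(\sqrt k+1)$. The exact conjecture remains open. The proofs find copies of $F$ in an auxiliary graph on sets of more than $r$ vertices, using random sparsification and random closed walks.
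\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ of a graph $F$ is the largest size of an $F$-free graph of order $n$. For most bipartite graphs its growth rate is unknown, and few upper bounds apply to all of them; see \cite{FS} for background. Recall that a graph is \emph{$d$-degenerate} if every non-empty subgraph has a vertex of degree at most $d$. Erd\H{o}s \cite{Erdos} conjectured that $d$-degenerate bipartite graphs have Tur\'an number $O(n^{2-1/d})$. F\"uredi \cite{Furedi} confirmed this when all degrees in one part are at most $d$, but the conjecture was recently disproved, already for $d=2$ \cite{OpenAI}. The following weaker bound holds in general.

\begin{theorem}[Alon, Krivelevich, Sudakov \cite{AKS}]\label{aks}
Every $d$-degenerate bipartite graph $F$ satisfies $\ex(n,F)=O(n^{2-\frac1{4d}})$.
\end{theorem}

The \emph{$r$-blow-up} $F[r]$ has an independent $r$-set in place of each vertex of $F$ and a copy of $K_{r,r}$ in place of each edge. Grzesik, Janzer and Nagy proved the bound predicted by Erd\H{o}s for blow-ups of trees, and proposed an extension to all graphs.

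\begin{theorem}[Grzesik, Janzer, Nagy \cite{GJN}]\label{trees}
If $T$ is a tree, then $\ex(n,T[r])=O(n^{2-\frac1r})$.
\end{theorem}

\begin{conj}[Grzesik, Janzer, Nagy \cite{GJN}]\label{gjn}
Let $0\le\alpha\le1$. If $\ex(n,F)=O(n^{2-\alpha})$, then $\ex(n,F[r])=O(n^{2-\frac{\alpha}{r}})$ for every $r$.
\end{conj}

They singled out even cycles, for which $\ex(n,C_{2k})=O(n^{1+1/k})$ \cite{BS}, so that the prediction is $O(n^{2-\frac1r+\frac1{rk}})$. Janzer, Methuku and Nagy \cite{JMN} proved it for $C_6[2]$, and obtained the same bound for $2$-blow-ups of theta graphs with paths of length $3$. For general $k$ and $r$, F\"uredi's theorem gives $O(n^{2-\frac1{2r}})$, and Janzer improved this in the range $k>r+1$.

\begin{theorem}[Janzer \cite{Janzer}]\label{janzer}
For $r\ge1$ and $k\ge2$,
$$\ex(n,C_{2k}[r])=O\Big(n^{2-\frac1r+\frac1{k+r-1}}(\log n)^{\frac{4k}{r(k+r-1)}}\Big).$$
\end{theorem}

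Jiang, Letzter, Methuku and Yepremyan \cite{JLMY} showed that $n^{2-1/r}(\log n)^{O(1)}$ edges force the $r$-blow-up of some subdivision of a given clique, where the subdivision may depend on the host graph.

For arbitrary $F$, the only bound we know of comes from Theorem~\ref{aks}. The deletion method (see \cite{FS}) shows that a graph $H$ with $v$ vertices and $e\ge2$ edges satisfies
\begin{equation}\label{deletion}
\ex(n,H)=\Omega\big(n^{2-\frac{v-2}{e-1}}\big).
\end{equation}
Hence a graph $F$ as in Conjecture~\ref{gjn}, with $\alpha>0$, has degeneracy at most $2/\alpha$, and so $\ex(n,F[r])=O(n^{2-\frac{\alpha}{8r}})$. This argument cannot give a saving larger than $\frac1{8r}$ once $F$ contains a cycle, however close $\alpha$ is to $1$.

Our first result proves Conjecture~\ref{gjn} for all graphs up to a factor of $4$.

\begin{theorem}\label{four}
Let $0\le\alpha\le1$. If $\ex(n,F)=O(n^{2-\alpha})$, then for every $r$,
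$$\ex(n,F[r])=O\big(n^{2-\frac{\alpha}{4r}}\big).$$
\end{theorem}

Our main result shows that the conjecture is asymptotically correct as $\alpha\to1$, with an error term independent of $F$ and $r$. It extends Theorem~\ref{trees}, which is the case $\delta=0$, to all graphs of nearly linear Tur\'an number.

\begin{theorem}\label{main}
Let $0\le\delta\le1$. If $\ex(n,F)=O(n^{1+\delta})$, then for every $r$,
$$\ex(n,F[r])=O\big(n^{2-\frac{1-60\sqrt\delta}{r}}\big)
\qquad\text{and}\qquad
\ex(n,F[r])=O\big(n^{2-\frac1r+500\delta}\big).$$
\end{theorem}

If $F$ contains a cycle, then $\ex(n,F[r])=\Omega(n^{2-1/r})$ by \eqref{deletion}, so the main term $2-1/r$ cannot be lowered. We have not optimised the constants. For even cycles we get a sharper estimate.

\begin{theorem}\label{cycles}
Let $r\ge1$, $k\ge2$ and $h\ge0$ be integers, and put $s=r+h$ and $t=(k-1)(h+1)$. Then $\ex(n,C_{2k}[r])=O(n^{2-\frac{t}{s(s+t)}})$. In particular,
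$$\ex(n,C_{2k}[r])=O\Big(n^{2-\frac1r\cdot\frac{\sqrt k-1}{\sqrt k+1}}\Big).$$
\end{theorem}

The choice $h=0$ gives Theorem~\ref{janzer} without the logarithm, and $h=1$ gives a smaller exponent whenever $(r-1)^2>2k$. For $k\ge10$ the theorem improves on F\"uredi's exponent for every $r$.

We derive Theorem~\ref{main} from an embedding theorem for the following class of graphs, which is essentially the one studied in \cite{NO}.

\begin{defi}
A \emph{thread} of length $L$ in a graph is a path with $L$ edges whose inner vertices have degree $2$, or a cycle with $L$ edges in which all vertices, except possibly one, have degree $2$. In the latter case one vertex, the exceptional one if there is any, serves as both ends. A graph is \emph{$L$-path-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $1$ or a thread of length $L$.
\end{defi}

For example, replacing every edge of an arbitrary graph by a path of length at least $L$ produces an $L$-path-degenerate graph.

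\begin{theorem}\label{pathdeg}
Let $r,\ell\ge1$ and $h\ge0$ be integers, and let $F$ be bipartite and $6\ell$-path-degenerate. Then
$$\ex(n,F[r])=O\Big(n^{2-\frac1{r+2h}+\frac{23}{\ell(h+1)}}\Big).$$
\end{theorem}

None of these results settles Conjecture~\ref{gjn} in its exact form. They are proved in Section~\ref{proofs}, and Section~\ref{remarks} describes what is left open.

Here is an outline of the method. As in \cite{GJN}, we work in an auxiliary graph whose vertices are sets and whose edges are complete bipartite subgraphs of the host graph. Finding $F$ in it is easy, and the difficulty is that the sets may overlap. We use sets of size $s>r$ and allow overlaps, provided that each set keeps $r$ vertices for itself. For Theorem~\ref{four} this is enforced by keeping a sparse random family of $2r$-sets. For the other results, the gain is that a random neighbour of a set is extremely unlikely to contain many prescribed vertices. We exploit this through a weighted form of the key lemma of Janzer \cite{Janzer}, with the random walk weights used by Janzer and Sudakov \cite{JS} and by Kim, Lee, Liu and Tran \cite{KLLT}. From it we build a system of sets in which any two members can be joined by a short walk that nearly avoids any given small set of vertices. The walk stays inside the system, so threads can be added one after another with no accumulating loss. One step of this construction borrows the common neighbour argument from the proof of the Balog--Szemer\'edi--Gowers theorem (see \cite{Fox}).

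\section{The proofs}\label{proofs}

Throughout, $G$ is a graph with $n$ vertices and $pn^2/2$ edges, and $n$ is large in terms of all other parameters. The number of common neighbours of a set $X\subset V(G)$ is $d(X)$. For a positive integer $s$, let $\cG_s$ be the graph on the $s$-subsets of $V(G)$ in which $X$ and $Y$ are adjacent if $G$ contains all edges between them. Adjacent sets are disjoint, and $X$ has degree $\binom{d(X)}{s}$. Put
$$\mu=p^sn/s^{s+1}.$$

If $u\mapsto X_u$ is a homomorphism from $F$ to $\cG_s$ and the sets $X_u$ have pairwise disjoint $r$-subsets, then $G$ contains $F[r]$. By Hall's theorem, such subsets exist if
\begin{equation}\label{hall}
\Big|\bigcup_{u\in I}X_u\Big|\ge r|I|\qquad\text{for all }I\subset V(F).
\end{equation}

We begin with the standard supersaturation estimate.

\begin{lemma}\label{super}
If $\mu\ge1$, then $\cG_s$ has average degree at least $\mu^s$.
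\end{lemma}

\begin{proof}
The function equal to $\binom xs$ for $x\ge s-1$ and to $0$ otherwise is convex, and it is at least $(x/s)^s$ for $x\ge s$. As $pn\ge s$, we have $\sum_Xd(X)=\sum_v\binom{d_G(v)}{s}\ge n(pn/s)^s$. So $d(X)$ is on average at least $s\mu$, and $\binom{d(X)}s$ is on average at least $\mu^s$.
\end{proof}

This is all we need for the first theorem.

\begin{proof}[Proof of Theorem \ref{four}]
Let $s=2r$ and suppose that $p\ge Cn^{-\alpha/(4r)}$, where $C$ is large. Then $\mu\ge1$, and Lemma~\ref{super} gives $e(\cG_s)=\Omega(p^{4r^2}n^{4r})$. All implied constants in this proof are independent of $C$.

Select each $s$-set independently with probability $q=n^{-r}$. Call a collection of $j$ distinct $s$-sets \emph{crowded} if $2\le j\le v(F)$ and its union has fewer than $rj$ elements. Discard every selected set that belongs to a crowded collection of selected sets, and let $\mathcal H$ be the subgraph of $\cG_s$ induced by the remaining selected sets. Any copy of $F$ in $\mathcal H$ satisfies \eqref{hall}, so it is enough to find one.

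Fix an edge $XY$ of $\cG_s$ and condition on $X$ and $Y$ being selected. The expected number of crowded collections of $j$ selected sets that contain exactly one of $X,Y$ is
$$O(n^{rj-1-2r}q^{j-1})=O(n^{-r-1}).$$
Since $|X\cup Y|=4r$, the expected number containing both is
$$O(n^{rj-1-4r}q^{j-2})=O(n^{-2r-1}).$$
So $XY$ lies in $\mathcal H$ with probability at least $q^2/2$, and
$$\EE\,e(\mathcal H)=\Omega\big(p^{4r^2}n^{2r}\big)=\Omega\big(C^{4r^2}n^{r(2-\alpha)}\big).$$
The number $N$ of selected sets satisfies $\EE N^2=O(n^{2r})$. If $\mathcal H$ were always $F$-free, then we would have $\EE\,e(\mathcal H)=O(\EE N^{2-\alpha})=O(n^{r(2-\alpha)})$. This is impossible for large $C$.
\end{proof}

The remaining proofs use random walks. For a graph $\Gamma$ without isolated vertices, let $P$ be the transition matrix of the simple random walk. Thus $P(x,B)$ is the proportion of the neighbours of $x$ that lie in $B$. Fix an integer $0\le h<s$. For $Z\subset V(G)$, call an $s$-set \emph{$Z$-fresh} if it has at most $h$ elements in $Z$, and let $B_Z$ be the family of $s$-sets that are not $Z$-fresh.

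\begin{lemma}\label{spread}
If $\mu\ge1$, then $\cG_s$ has a non-empty subgraph $\Gamma$ of minimum degree at least $\mu^s/4$ such that, for all $X\in V(\Gamma)$ and $Z\subset V(G)$,
$$P(X,B_Z)\le4\big(3s|Z|/\mu\big)^{h+1}.$$
\end{lemma}

\begin{proof}
Write $D(X)=\binom{d(X)}s$. Delete vertices of $\cG_s$ one at a time, as long as some $X$ has current degree less than $(D(X)+\mu^s)/4$. By Lemma~\ref{super}, these thresholds sum to at most $e(\cG_s)$, so a non-empty graph $\Gamma$ remains.

Let $X\in V(\Gamma)$. From $D(X)\ge(D(X)+\mu^s)/4$ we get $d(X)^s\ge D(X)\ge\mu^s/3$, so $d(X)\ge\mu/3$. A given set of $h+1$ vertices lies in at most $(s/d(X))^{h+1}D(X)$ neighbours of $X$. Now sum over the $(h+1)$-subsets of $Z$ and use $d_\Gamma(X)\ge D(X)/4$.
\end{proof}

Let $k\ge2$ and $T_j=\tr P^j$. The \emph{random closed walk of length $2k$} in $\Gamma$ is the sequence $(X_i)_{i\in\mathbb Z/2k\mathbb Z}$ that equals a given closed walk $(x_i)$ with probability
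$$\frac1{T_{2k}}\prod_iP(x_i,x_{i+1})=\frac1{T_{2k}}\prod_i\frac1{d_\Gamma(x_i)}.$$
Its distribution is invariant under rotations and reflections of the indices. Given $X_0$ and $X_k$, the halves $(X_1,\dots,X_{k-1})$ and $(X_{-1},\dots,X_{1-k})$ are independent and identically distributed.

The next lemma is the version of Janzer's lemma \cite{Janzer} that we need. It is important that the forbidden set may depend on an entire half of the walk.

\begin{lemma}\label{closed}
Let $\Gamma$ have $N$ vertices and minimum degree at least $D\ge1$, and let $\Lambda=(N/D)^{1/(k-1)}$. Fix $j$, and let $B$ be a random set determined by $X_j,X_{j-1},\dots,X_{j-k}$ and by additional randomness independent of the walk. If $P(X_j,B)\le\beta$ always holds, where $\beta>0$, then
$$\PP(X_{j+1}\in B)\le2\sqrt{\beta\Lambda}.$$
\end{lemma}

\begin{proof}
We may assume that $j=0$. The function $g_i(x,y)=P^i(x,y)/d_\Gamma(y)$ is symmetric, and $T_{2i}=\sum_{x,y}d_\Gamma(x)d_\Gamma(y)g_i(x,y)^2$. The pair $(X_0,X_k)$ equals $(x,z)$ with probability $d_\Gamma(x)d_\Gamma(z)g_k(x,z)^2/T_{2k}$. Given this pair, the rest of $X_0,\dots,X_{-k}$ and the additional randomness, we have $X_1=y$ with probability $P(x,y)g_{k-1}(y,z)/g_k(x,z)$.

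For $M>0$, let $E$ be the event that $g_{k-1}(X_1,X_k)>Mg_k(X_0,X_k)$. The probability that $X_1\in B$ and $E$ fails is at most $M\beta$. Moreover,
\begin{align*}
\PP(E)&=\frac1{T_{2k}}\sum_{\substack{x,y,z:\\ g_k(x,z)<g_{k-1}(y,z)/M}}d_\Gamma(x)d_\Gamma(z)\,g_k(x,z)\,P(x,y)\,g_{k-1}(y,z)\\
&\le\frac1{MT_{2k}}\sum_{y,z}d_\Gamma(y)d_\Gamma(z)g_{k-1}(y,z)^2=\frac{T_{2k-2}}{MT_{2k}},
\end{align*}
where we used $\sum_xd_\Gamma(x)P(x,y)=d_\Gamma(y)$.

The eigenvalues of $P$ are real and one of them is $1$. Hence $T_{2k}\ge1$, and H\"older's inequality gives $T_{2k-2}\le T_2^{1/(k-1)}T_{2k}^{1-1/(k-1)}$. Since $T_2\le N/D$, we obtain $T_{2k-2}/T_{2k}\le\Lambda$. Taking $M=\sqrt{\Lambda/\beta}$ completes the proof.
\end{proof}

The bound for cycles now follows quickly.

\begin{proof}[Proof of Theorem \ref{cycles}]
Suppose that $p\ge Cn^{-t/(s(s+t))}$, where $C$ is large. Then $\mu\ge C'n^{s/(s+t)}$ with $C'=C^s/s^{s+1}$. Take $\Gamma$ from Lemma~\ref{spread} and its random closed walk of length $2k$. Define
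$$A_i^-=X_i\cap(X_{i-1}\cup\dots\cup X_{i-k}),\qquad A_i^+=X_i\cap(X_{i+1}\cup\dots\cup X_{i+k}).$$
Apply Lemma~\ref{closed} with $B=B_Z$, where $Z=X_{i-1}\cup\dots\cup X_{i-k}$. Here $\beta=O(\mu^{-h-1})$ and $\Lambda=O((n/\mu)^{s/(k-1)})$, so
$$\beta\Lambda=O\big((n^s/\mu^{s+t})^{1/(k-1)}\big).$$
For large $C$, it follows that $\PP(|A_i^-|>h)<1/(4k)$. By reflection, the same holds for $A_i^+$. We can therefore fix a closed walk with $|A_i^-|,|A_i^+|\le h$ for all $i$.

For $v\in X_i$, put $w(v,i)=1-\frac12\mathbf 1_{v\in A_i^-}-\frac12\mathbf 1_{v\in A_i^+}$. Then $w(v,i)\ge 0$ and $\sum_{v\in X_i}w(v,i)\ge s-h=r$. We claim that $\sum_{i:v\in X_i}w(v,i)\le1$ for each vertex $v$. If $v\in X_i\setminus A_i^-$, then $v$ is absent from the $k$ sets preceding $X_i$. In a cyclic sequence of length $2k$, this can happen for at most one $i$. Likewise, $v\in X_i\setminus A_i^+$ for at most one $i$. As $w(v,i)=\frac12\mathbf 1_{v\notin A_i^-}+\frac12\mathbf 1_{v\notin A_i^+}$, the claim follows. Summing the weights over $i\in I$ now gives \eqref{hall}, so $G$ contains $C_{2k}[r]$.

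For the last assertion take $h=\lfloor r/\sqrt k\rfloor$. Then $s\le r(1+1/\sqrt k)$ and $s/(h+1)=1+\frac{r-1}{h+1}\le1+\sqrt k$. The latter gives $s/t\le1/(\sqrt k-1)$, and so
$$\frac{t}{s(s+t)}\ge\frac{1-1/\sqrt k}{r(1+1/\sqrt k)}.\qedhere$$
\end{proof}

Next we construct the system used to prove Theorem~\ref{pathdeg}. Fix $\ell\ge1$, put $k=\ell+1$, and fix a constant $K\ge2ks$. A set $Z\subset V(G)$ is \emph{small} if $|Z|\le K$. A sequence of $s$-sets is \emph{clean} if each term has at most $h$ elements in the union of the earlier terms.

Given $W_1,\dots,W_k\subset V(\Gamma)$, we say that $x,x'\in W_k$ are \emph{linked} if the following holds for every small $Z$. There is a walk of length $2\ell$ from $x$ to $x'$ whose terms lie in $W_k,W_{k-1},\dots,W_1,\dots,W_{k-1},W_k$ respectively, and whose inner terms are $Z$-fresh and form a clean sequence in some order.

\begin{lemma}\label{system}
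Let $R=n^{s/\ell}$. Let $\Gamma$ be a non-empty subgraph of $\cG_s$ without isolated vertices such that $P(x,B_Z)\le R^{-22}$ for all $x\in V(\Gamma)$ and all small $Z$. Then there are $W_1,\dots,W_k\subset V(\Gamma)$, with $W_k\neq\emptyset$, such that for every small $Z$:
\begin{enumerate}[(i)]
\item for $j<k$, each member of $W_j$ has a $Z$-fresh neighbour in $W_{j+1}$;
\item each member of $W_k$ has a $Z$-fresh neighbour in $W_{k-1}$;
\item for all $x,x'\in W_k$, some $Z$-fresh $x''\in W_k$ is linked to both $x$ and $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X_i)$ be the random closed walk of length $2k$ in $\Gamma$. Lemma~\ref{closed} applies to it with $R$ in place of $\Lambda$. Using additional randomness, generate from $(X_0,X_1)$ a conditionally independent copy $(X_1',\dots,X_k')$ of $(X_1,\dots,X_k)$. In particular, $X_1'=X_1$. Write $\PP_a$ for probability conditioned on $X_0=a$, and put
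$$\nu_a(x)=\PP_a(X_k=x),\qquad\rho_a(y,x)=\frac{\PP_a(X_1=y,\,X_k=x)}{\PP_a(X_1=y)\,\nu_a(x)}.$$
We only condition on events of positive probability. We need four further definitions.
\begin{itemize}
\item Let $\eta(a)=\sum_{j=1}^{k-1}\max_B\PP_a\big(X_{j+1}\in B(X_j)\big)$. Each maximum is over all maps $y\mapsto B(y)$ such that $P(y,B(y))\le R^{-18}$ for every $y$.
\item A vertex $x$ is \emph{$a$-concentrated} if $\PP_a(X_j\in B_Z\mid X_k=x)>R^{-5}$ for some $1\le j<k$ and some small $Z$.
\item An outcome is \emph{good} if $\rho_{X_0}(X_1,X_k)\le R^3$, $\rho_{X_0}(X_1,X_k')\le R^3$, and the sequence $X_1,X_2',\dots,X_{k-1}',X_2,\dots,X_{k-1}$ is clean.
\item An ordered pair $(x,x')$ is \emph{$a$-close} if
$$\PP_a(\text{good},\,X_k=x,\,X_k'=x')\ge\nu_a(x)\nu_a(x')/R.$$
\end{itemize}

\begin{claim}\label{rare}
We have $\EE\,\eta(X_0)=o(R^{-8})$. With probability $1-o(1)$, the vertex $X_k$ is not $X_0$-concentrated, the outcome is good, and $(X_k,X_k')$ is $X_0$-close.
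\end{claim}

\begin{proof}
For each $j$, a maximising map in the definition of $\eta(X_0)$ can be chosen as a function of $X_0$, which is one of $X_j,\dots,X_{j-k}$. So Lemma~\ref{closed} gives $\EE\,\eta(X_0)\le2kR^{-17/2}$.

Suppose that $x$ is $a$-concentrated, and condition on $X_0=a$ and $X_k=x$. For some $1\le j<k$, there is a set of $h+1$ vertices that lies in $X_j$ with probability at least $R^{-5}/K^{h+1}$. Since $X_j$ and $X_{-j}$ are now independent and identically distributed, $|X_j\cap X_{-j}|>h$ with probability at least $R^{-10}/K^{2h+2}$. Without the conditioning, this event has probability at most $2R^{-21/2}$ by Lemma~\ref{closed}, because one of the indices $j,-j$ follows the other within $k$ steps. Hence $X_k$ is $X_0$-concentrated with probability $O(R^{-1/2})$.

To bound $\rho$, call $y$ \emph{$a$-rare} if $\PP_a(X_1=y)<P(a,y)/R$. Then $X_1$ is $X_0$-rare with probability at most $1/R$. Let $B(a,x)$ consist of the neighbours $y$ of $a$ that are not $a$-rare and satisfy $\rho_a(y,x)>R^3$. Since $\sum_y\PP_a(X_1=y)\rho_a(y,x)=1$, we have $\PP_a(X_1\in B(a,x))\le R^{-3}$, and so $P(a,B(a,x))\le R^{-2}$. As $X_k=X_{-k}$, Lemma~\ref{closed} shows that $X_1\in B(X_0,X_k)$ with probability at most $2R^{-1/2}$. Thus $\rho_{X_0}(X_1,X_k)\le R^3$ with probability $1-o(1)$, and the same is true for $X_k'$.

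For $1\le j\le k-2$, the union of $X_1,\dots,X_j$ and $X_2',\dots,X_{k-1}'$ is a small set $Z$. It is determined by $X_0,\dots,X_j$ and the additional randomness. By Lemma~\ref{closed}, $X_{j+1}$ is $Z$-fresh with probability $1-o(1)$. Since the two copies have the same distribution, $X_{j+1}'$ is $(X_1'\cup\dots\cup X_j')$-fresh with probability $1-o(1)$ as well. So the outcome is good with probability $1-o(1)$.

Finally, given $X_0=a$, the probability that the outcome is good but $(X_k,X_k')$ is not $a$-close is at most $\sum_{x,x'}\nu_a(x)\nu_a(x')/R=1/R$.
\end{proof}

By Claim~\ref{rare} and averaging, we can fix $a$ and $b$ such that $\eta(a)=o(R^{-8})$ and the three events in the claim have probability $1-o(1)$ conditioned on $X_0=a$ and $X_1=b$. Under this conditioning, $X_k$ and $X_k'$ are independent and have a common distribution $\lambda$, where $\lambda(x)=\rho_a(b,x)\nu_a(x)$.

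Let $U$ be the set of those $x$ in the support of $\lambda$ that are not $a$-concentrated, satisfy $\rho_a(b,x)\le R^3$, and satisfy
\begin{equation}\label{mostclose}
\lambda\big(\{x':(x,x')\text{ is not $a$-close}\}\big)\le1/10.
\end{equation}
By Markov's inequality, $\lambda(U)=1-o(1)$. Also, $\lambda(x)\le R^3\nu_a(x)$ for $x\in U$.

Start with $W_k=U$ and $W_j=V(\Gamma)$ for $j<k$. Apply the following two rules for as long as possible.
\begin{enumerate}[(A)]
\item If $j<k$ and $y\in W_j$ has $P(y,W_{j+1})<R^{-18}$, remove $y$ from $W_j$.
\item If $x\in W_k$ has $\PP_a(X_j\notin W_j\text{ for some }1\le j<k\mid X_k=x)>R^{-5}$, remove $x$ from $W_k$.
\end{enumerate}

\begin{claim}\label{survive}
At the end of this process, $\lambda(W_k)=1-o(1)$.
\end{claim}

\begin{proof}
Call a value of $(X_1,\dots,X_k)$ \emph{alive} while $X_j\in W_j$ for all $1\le j\le k$. When (A) removes $y$ from $W_j$, let $B_j(y)$ be the current set $W_{j+1}$. If $y$ is never removed from $W_j$, let $B_j(y)=\emptyset$. Then $P(y,B_j(y))\le R^{-18}$ for all $y$. Every value killed by (A) has $X_{j+1}\in B_j(X_j)$ for some $j$. So these values have total $\PP_a$-probability at most $\eta(a)$.

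When (B) removes $x$, the values with $X_k=x$ that are already dead have probability more than $R^{-5}\nu_a(x)$. All of them were alive at the start and were killed by (A). Summing over $x$ gives $\nu_a(U\setminus W_k)\le R^5\eta(a)$. Hence $\lambda(U\setminus W_k)\le R^8\eta(a)=o(1)$.
\end{proof}

From now on, $W_1,\dots,W_k$ are the final sets. Let $Z$ be small. Property (i) holds because (A) no longer applies and $R^{-18}>R^{-22}$.

Call $(X_1,\dots,X_k)$ \emph{spoiled} if, for some $1\le j<k$, the set $X_j$ is outside $W_j$ or is not $Z$-fresh. Every $x\in W_k$ is not $a$-concentrated and cannot be removed by (B), so
\begin{equation}\label{spoiled}
\PP_a(\text{spoiled}\mid X_k=x)\le kR^{-5}.
\end{equation}
In particular, some walk ending at $x$ is not spoiled, which proves (ii).

We next show that if $x,x'\in W_k$ and $(x,x')$ is $a$-close, then $x$ and $x'$ are linked. Consider the good outcomes with $X_k=x$ and $X_k'=x'$ in which $(X_1,\dots,X_k)$ is spoiled. By conditional independence and \eqref{spoiled}, their $\PP_a$-probability is at most
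$$\sum_{y:\,\rho_a(y,x')\le R^3}\PP_a(\text{spoiled},\,X_1=y,\,X_k=x)\,\rho_a(y,x')\,\nu_a(x')\le kR^{-2}\nu_a(x)\nu_a(x').$$
The same bound holds for those in which $(X_1',\dots,X_k')$ is spoiled. As $2kR^{-2}<1/R$, there is a good outcome with $X_k=x$ and $X_k'=x'$ in which neither copy is spoiled. Then $X_k,\dots,X_1,X_2',\dots,X_k'$ is a walk of the required kind. Since $Z$ was arbitrary, $x$ and $x'$ are linked.

It remains to prove (iii). The constant map $y\mapsto B_Z$ is allowed in the definition of $\eta(a)$. Therefore
$$\lambda(U\cap B_Z)\le R^3\,\PP_a(X_k\in B_Z)\le R^3\eta(a)=o(1).$$
Let $x,x'\in W_k$. By Claim~\ref{survive} and \eqref{mostclose}, the $Z$-fresh sets $x''\in W_k$ for which both $(x,x'')$ and $(x',x'')$ are $a$-close have $\lambda$-measure at least $4/5-o(1)$. Any one of them will do.
\end{proof}

With this system available, the embedding is greedy.

\begin{proof}[Proof of Theorem \ref{pathdeg}]
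Let $s=r+2h$, $k=\ell+1$, $K=s(v(F)+2k)$ and $R=n^{s/\ell}$. Suppose that $p\ge n^{-\frac1s+\frac{23}{\ell(h+1)}}$. Then $\mu^{h+1}=\Omega(R^{23})$, so the graph $\Gamma$ from Lemma~\ref{spread} satisfies the hypothesis of Lemma~\ref{system}. Let $W_1,\dots,W_k$ be the resulting sets, and fix a proper colouring $c:V(F)\to\{0,1\}$.

We show by induction that every induced subgraph $F'$ of $F$ has a homomorphism $u\mapsto X_u$ to $\Gamma$ with the following two properties.
\begin{enumerate}[(1)]
\item Each $X_u$ lies in some $W_{j(u)}$ with $j(u)\equiv c(u)\pmod2$.
\item The vertices of $F'$ can be ordered so that each $X_u$ has at least $r$ elements outside the union of the earlier sets.
\end{enumerate}
For $F'=F$, property (2) gives pairwise disjoint $r$-subsets, and hence a copy of $F[r]$ in $G$. Below, $Z$ always denotes the union of the sets chosen so far, which is small.

Suppose first that $F'$ has a vertex $u$ of degree at most $1$, and embed $F'-u$ by induction. If $u$ has a neighbour in $F'$, then (i) or (ii) provides a suitable $Z$-fresh set $X_u$. If $u$ is isolated, note that by (ii) and (i) both $W_{k-1}$ and $W_k$ contain $Z$-fresh sets, and choose one from the layer of the right parity.

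Otherwise, $F'$ has a thread of length $6\ell$, with ends $u$ and $u'$, say. Delete its inner vertices and embed the rest by induction. Note that $j(u)\equiv j(u')\pmod2$. Starting from each end, use (i) to embed the thread one vertex at a time until $W_k$ is reached. Together this uses an even number of edges, and at most $2\ell$ of them. Now use (ii) and (i) to move from $W_k$ to $W_{k-1}$ and back, until exactly $4\ell$ edges of the thread remain.

The remaining part must join two sets $x,x'\in W_k$. Map its middle vertex to the $Z$-fresh set $x''$ given by (iii). Then join $x$ to $x''$, and afterwards $x'$ to $x''$, by walks of length $2\ell$ as in the definition of linked sets, updating $Z$ before each walk. List the inner terms of each walk in their clean order. Each of them has at most $h$ elements in $Z$ and at most $h$ in the earlier inner terms, so at least $s-2h=r$ of its elements are new. Consecutive sets lie in consecutive layers, so (1) is preserved too.
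\end{proof}

To deduce Theorem~\ref{main}, we check that a small Tur\'an number forces path-degeneracy.

\begin{claim}\label{threads}
Let $0<\delta<1$ and $\ex(n,F)=O(n^{1+\delta})$. Then $F$ is bipartite, and it is $L$-path-degenerate for every positive integer $L\le1/(3\delta)$.
\end{claim}

\begin{proof}
Non-bipartite graphs have quadratic Tur\'an number, so $F$ is bipartite. It suffices to find a thread of length at least $1/(3\delta)$ in each connected subgraph $H$ of minimum degree at least $2$. Let $H$ have $v$ vertices and $e$ edges. By \eqref{deletion}, $\frac{v-2}{e-1}\ge1-\delta$, that is, $e-v+1\le\delta(e-1)$.

If $H$ is a cycle, this gives $e>1/\delta$. Otherwise, $E(H)$ splits into threads whose ends have degree at least $3$. The number of these threads is
$$\frac12\sum_{u:\,d_H(u)\ge3}d_H(u)\le\frac32\sum_u(d_H(u)-2)=3(e-v)<3\delta e,$$
so one of them is longer than $1/(3\delta)$.
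\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\delta=0$, then $F$ is a forest by \eqref{deletion}, and Theorem~\ref{trees} applies. If $\delta>1/342$, then both exponents exceed $2$. In the remaining case, $\ell=\lfloor1/(18\delta)\rfloor$ is at least $1/(19\delta)$, and $F$ is bipartite and $6\ell$-path-degenerate by Claim~\ref{threads}. Theorem~\ref{pathdeg} then gives, for every integer $h\ge0$,
$$\ex(n,F[r])=O(n^{2-\kappa/r}),\qquad\text{where }\kappa=1-\frac{2h}r-\frac{437\,\delta r}{h+1}.$$
The choice $h=0$ proves the second bound. The choice $h=\lfloor15r\sqrt\delta\rfloor$ gives $\kappa\ge1-60\sqrt\delta$, which proves the first.
\end{proof}

\section{Concluding remarks and open problems}\label{remarks}

Conjecture~\ref{gjn} remains open, even for $C_6[3]$ and $C_8[2]$. Our arguments lose something for an identifiable reason. Larger sets make harmful overlaps less likely, but they require a denser host graph. In Theorem~\ref{main} the two costs are of order $\delta r/(h+1)$ and $h/r$, and balancing them produces $\sqrt\delta$ where the conjecture predicts $\delta$. It would be interesting to decide whether $\ex(n,F)=O(n^{1+\delta})$ implies $\ex(n,F[r])=O(n^{2-(1-C\delta)/r})$ for an absolute constant $C$.

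For $\alpha=1-1/k$, the constant in Theorem~\ref{cycles} can be written as
$$\frac{\sqrt k-1}{\sqrt k+1}=\frac{\alpha}{(1+\sqrt{1-\alpha})^2}.$$
The right-hand side is always at least $\alpha/4$, is asymptotic to $\alpha/4$ as $\alpha\to0$, and is at least $1-2\sqrt{1-\alpha}$. This suggests the following intermediate step towards Conjecture~\ref{gjn}, which would contain Theorem~\ref{four} and the first bound of Theorem~\ref{main}.

\begin{conj}
Let $0\le\alpha\le1$ and $\kappa=\alpha/(1+\sqrt{1-\alpha})^2$. If $\ex(n,F)=O(n^{2-\alpha})$, then $\ex(n,F[r])=O(n^{2-\kappa/r})$ for every $r$.
\end{conj}

\end{document}
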